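# ON THE ORDER OF THE MODIFIED DIAGONALS OF AN ABELIAN SCHEME

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moonen and Yin proved that the modified diagonal $\Gamma^m$ of an abelian scheme of relative dimension $g$ is a torsion class when $m\ge 2g+1$. We give an explicit multiple of its order that depends only on $g$, and we determine which primes can divide the order. These are exactly the primes $p\le 2g+1$ for abelian schemes, and exactly the primes $p\le g+1$ for principally polarized abelian varieties over a field. Outside characteristic $2$, the class $\Gamma^{2g+1}$ is never zero.

**1.** We fix a Dedekind ring $R$ (a field is allowed) and a connected separated scheme $S$, smooth and of finite type over $R$. Let $\pi\colon X\to S$ be an abelian scheme of relative dimension $g\ge1$, with zero section $e$. Powers of $X$ are taken over $S$. Chow groups have integer coefficients; see [8], Chapter 20. For a subring $\Lambda\subset\mathbb Q$ we write $\mathrm{CH}(-)_\Lambda=\mathrm{CH}(-)\otimes\Lambda$.

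Given $a\in X(S)$ and $I\subset\{1,\dots,m\}$, let $\delta_I\colon X\to X^m$ have $i$th component $\mathrm{id}_X$ for $i\in I$ and $a\circ\pi$ for $i\notin I$. The modified diagonal of Gross–Schoen [10] and O'Grady [18] is the class
$$
\Gamma^m(X,a)=\sum_{I\neq\emptyset}(-1)^{m-|I|}\,\delta_{I,*}[X]\ \in\ \mathrm{CH}(X^m).
$$
Answering a question of O'Grady, Moonen and Yin [16] showed that this class is torsion for $m\ge2g+1$. That range cannot be enlarged [17]. Their proof uses motives with rational coefficients and gives no information on the order of the class.

In this note we prove integral versions of their theorem. Let
$$
M(n)=\prod_{p\text{ prime}}p^{\,\sum_{r\ge0}\left\lfloor n/(p^r(p-1))\right\rfloor}
$$
be Minkowski's number. Its prime factors are the primes $p\le n+1$. For example, $M(2)=24$ and $M(4)=5760$.

**2.** *Theorem. — For every $a\in X(S)$ and every $m\ge2g+1$ we have*
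$$
(g-1)!\cdot M(2g)\cdot\Gamma^m(X,a)=0\quad\text{in }\mathrm{CH}(X^m).
$$
*If $g=1$ then already $12\cdot\Gamma^m(X,a)=0$.*

Over a field, or for large $m$, fewer primes are needed.

**3.** *Theorem. — Let $a\in X(S)$.*

(i) *Suppose that $S$ is the spectrum of a field and that $X$ has a polarization of degree $d^2$. If $m\ge2g+1$, then every prime factor of the order of $\Gamma^m(X,a)$ divides $d\cdot(g+1)!$.*

(ii) *Let $X/S$ be arbitrary, and let $\dim X$ be the Krull dimension of $X$. If $m\ge(g+1)(\dim X+1)$, then every prime factor of the order of $\Gamma^m(X,a)$ is at most $g+1$.*

In the other direction we have the following result, in which $\varphi$ is Euler's function.

**4.** *Theorem. — Let $g\ge1$, and let $N>1$ be a prime power.*

(i) *Suppose $\varphi(N)\le2g$. For every $m\ge2g+1$ there is a principally polarized abelian scheme $X$ of relative dimension $g$ over a smooth complex variety such that $N$ divides the order of $\Gamma^m(X,e)$.*

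(ii) *Suppose $\varphi(N)\le g$. There is a principally polarized abelian variety $X$ of dimension $g$ over $\mathbb Q$ such that $N$ divides the order of $\Gamma^m(X,e)$ for all $m\ge2g+1$.*

(iii) *If the function field of $S$ has characteristic different from $2$, then $\Gamma^{2g+1}(X,a)$ has even order for every abelian scheme $X/S$ of relative dimension $g$ and every $a\in X(S)$.*

Taking $N$ prime and comparing the three theorems, we find the optimal rings of coefficients.

**5.** *Corollary. — Fix $g\ge1$, an integer $m\ge2g+1$ and a subring $\Lambda\subset\mathbb Q$.*

(i) *The class $\Gamma^m(X,a)$ vanishes in $\mathrm{CH}(X^m)_\Lambda$ for all $S$ and all $X/S$ of relative dimension $g$ if and only if $(2g+1)!$ is invertible in $\Lambda$.*

(ii) *It vanishes for all principally polarized abelian varieties of dimension $g$ over fields if and only if $(g+1)!$ is invertible in $\Lambda$. If $m\ge(g+1)^2$, the words "principally polarized" may be omitted.*

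**6.** *Remarks.* (a) The closest earlier work concerns integral Fourier theory. Hasan, Hassan, Lin, Manivel, McBeath and Moonen [12] obtain the Beauville decomposition after inverting $(2g+\dim S+1)!$, for $S$ over a field and under a lifting hypothesis in positive characteristic. For $X^m$ this involves all primes up to $2gm+\dim S+1$. Kahn [13] constructs integral Deninger–Murre projectors in étale Chow groups over a separably closed field, away from the characteristic. We know of no earlier bound for the order of $\Gamma^m$ that is independent of the base. For elliptic curves, the role of the prime $2$ is known from [10], [5] and [15], Theorem 3.11; the point of Theorem 4(iii) is that it holds in every dimension.

(b) The best constant in Theorem 2 is a multiple of $\mathrm{lcm}\{N:\varphi(N)\le2g\}$ and a divisor of $(g-1)!\,M(2g)$. These two numbers have the same $p$-part for every $p>g+1$, and for $g=1$ the best constant is $12$. For $g\ge2$ we do not determine the exact exponents of the primes $p\le g+1$. We also do not know whether $d$ is needed in Theorem 3(i), or whether odd primes can occur over an algebraically closed field.

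**7.** Translating by $-a$, we may assume $a=e$. We do so from now on and write $\Gamma^m=\Gamma^m(X,e)$. Since $g>0$ we have $\delta_{\emptyset,*}[X]=0$, so the sum defining $\Gamma^m$ may be taken over all subsets $I$.

Let $\delta\colon X\to X^m$ be the diagonal. For $v\in\mathbb Z^m$, let $\mu_v$ be the endomorphism $(x_1,\dots,x_m)\mapsto(v_1x_1,\dots,v_mx_m)$ of $X^m$, and put $\delta_v=\mu_v\circ\delta$. Then $\mu_v\circ\delta_I=\delta_{v_I}$, where $v_I$ is obtained from $v$ by setting the entries outside $I$ equal to $0$. Let $\varepsilon_i$ be the endomorphism of $X^m$ that replaces the $i$th coordinate by $0$. The $\varepsilon_i$ commute, and
$$
\Gamma^m=(1-\varepsilon_{1,*})\cdots(1-\varepsilon_{m,*})\,\delta_*[X].\tag{7.1}
$$

We write $[x]$ for the class of the image of a section $x$. For $x\in X(S)$ we put
$$
\gamma^m(x)=\sum_I(-1)^{m-|I|}[\delta_I\circ x]\in\mathrm{CH}(X^m).
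$$
The universal version of this class is
$$
D^m=\sum_I(-1)^{m-|I|}(\mathrm{id},\delta_I)_*[X]\in\mathrm{CH}(X\times_SX^m).
$$
Both sums include $I=\emptyset$. The push-forward of $D^m$ to $X^m$ is $\Gamma^m$.

**8.** *Lemma. —* (i) *If some entry of $v$ is zero then $\mu_{v,*}\Gamma^m=0$ and $\mu_{v,*}\gamma^m(x)=0$. If $v=(n,\dots,n)$ then $\mu_{v,*}\Gamma^m=n^{2g}\,\Gamma^m$.*

(ii) *An integer that kills $\Gamma^m$ also kills $\Gamma^{m+1}$.*

(iii) *An integer that kills $\Gamma^m$ also kills $\gamma^m(x)$, for every $x\in X(S)$.*

*Proof.* Part (i) is essentially [16], Lemma 4. If $v_i=0$, the terms for $I$ and $I\cup\{i\}$ cancel. If $v=(n,\dots,n)$, then $\mu_v\circ\delta_I$ is $\delta_I$ preceded by multiplication by $n$, which has degree $n^{2g}$.

For (ii), consider the four maps $X^m\to X^{m+1}$ that send $(x,y)\in X\times_SX^{m-1}$ to $(x,x,y)$, $(x,0,y)$, $(0,x,y)$ and $(0,0,y)$. Add their push-forwards with signs $+,-,-,+$. This operator kills $\delta_{I,*}[X]$ if $1\notin I$. Applied to the terms of $\Gamma^m$ with $1\in I$, it produces each term of $\Gamma^{m+1}$ exactly once. So it sends $\Gamma^m$ to $\Gamma^{m+1}$.

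For (iii), separate the terms of $\Gamma^{m+1}$ according to whether $I$ contains the first index. This gives $D^m=\Gamma^{m+1}+(e\times\mathrm{id})_*\Gamma^m$. The pull-back of $D^m$ along $x\times\mathrm{id}\colon X^m\to X\times_SX^m$ is $\gamma^m(x)$, and we conclude by (ii). ∎

The next lemma is an integral form of theorems of Bloch [3] and Künnemann [14]. We follow Beauville's Fourier-theoretic method [1], but we work in $K$-theory, where no denominators appear.

**9.** *Lemma. — Let $x\in X(S)$. Then*
$$
(g-1)!\,\sum_{k=0}^n(-1)^k\binom nk[kx]=0\quad\text{in }\mathrm{CH}^g(X)
$$
*for $n=2g+1$. If $S$ is the spectrum of a field, this also holds for $n=g+1$.*

*Proof.* The schemes involved are regular and separated, so their Grothendieck groups of vector bundles and of coherent sheaves agree. Let $\mathcal P$ be the Poincaré bundle on $X\times_SX^t$. By [9], Theorem 27.243, we have $R\mathrm{pr}_{1,*}\mathcal P\cong e_*\mathcal N[-g]$ for a line bundle $\mathcal N$ on $S$.

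Let $\mathcal L$ be the pull-back to $X\times_SX^t$ of the line bundle $(x\times\mathrm{id})^*\mathcal P^{-1}$ on $X^t$. The pull-back of $\mathcal P$ under translation by $(-kx,0)$ is $\mathcal P\otimes\mathcal L^k$. Hence in $K_0(X)$ we have
$$
\xi:=\sum_{k=0}^n(-1)^k\binom nk\bigl[(kx)_*\mathcal N\bigr]=(-1)^g\,\mathrm{pr}_{1,*}\bigl([\mathcal P]\cdot(1-[\mathcal L])^n\bigr).
$$

Let $F^j\subset K_0$ be generated by the sheaves with support of codimension at least $j$. Multiplication by $1-[\mathcal L]$ maps $F^j$ to $F^{j+1}$, and $\mathrm{pr}_{1,*}$ maps $F^j$ to $F^{j-g}$. So for $n=2g+1$ the class $\xi$ vanishes outside a closed subset of codimension at least $g+1$. Removing such a subset does not change $\mathrm{CH}^g$, and therefore $c_g(\xi)=0$. Over a field we have $(1-[\mathcal L])^{g+1}=0$, because $\mathcal L$ comes from the $g$-dimensional variety $X^t$. In that case $\xi=0$ for $n=g+1$.

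It remains to compute $c_g(\xi)$. For a section $y$, the Chern classes $c_i(y_*\mathcal N)$ with $i>0$ restrict to zero on the complement of $y(S)$. So they vanish for $0<i<g$, and $c_g(y_*\mathcal N)$ is an integer multiple of $[y]$. On the generic fibre the class $[y]$ has infinite order, and the multiple is $(-1)^{g-1}(g-1)!$ by [8], Example 15.3.1. The Whitney formula now shows that $c_g(\xi)$ is, up to sign, the class in the statement. ∎

We say that a map $q$ from $\mathbb Z$ to an abelian group $A$ has *degree at most $n$* if its $(n+1)$st finite difference is zero. Equivalently, $q(k)=\sum_{j=0}^n\binom kj a_j$ for suitable $a_j\in A$.

**10.** *Lemma. — Let $v,w\in\mathbb Z^m$.*

(i) *The map $k\mapsto(g-1)!\,\mu_{v+kw,*}\Gamma^m$ has degree at most $2g$.*

(ii) *Suppose that $S$ is the spectrum of a field, and let $x\in X(S)$. Then the maps $k\mapsto(g-1)!\,[\delta_{v+kw}(x)]$ and $k\mapsto(g-1)!\,\mu_{v+kw,*}\gamma^m(x)$ have degree at most $g$.*

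*Proof.* The scheme $X$ satisfies the hypotheses we imposed on $S$. Apply Lemma 9 to the abelian scheme $\mathrm{pr}_1\colon X^2\to X$ and its diagonal section, and push forward along the map $X^2\to X^m$ given by $(y,z)\mapsto\delta_v(y)+\delta_w(z)$. We get
$$
(g-1)!\sum_{k=0}^{2g+1}(-1)^k\binom{2g+1}k\,\delta_{v+kw,*}[X]=0.
$$
Here $v$ may be replaced by any $v+jw$, so $k\mapsto(g-1)!\,\delta_{v+kw,*}[X]$ has degree at most $2g$. Applying this to the pairs $(v_I,w_I)$ and summing with signs gives (i).

Part (ii) follows in the same way from the second assertion of Lemma 9, by pushing forward along $z\mapsto\delta_v(x)+\delta_w(z)$. ∎

**11.** *Proof of Theorem 2.* We must pass from differences along lines to mixed differences. This is a classical problem, see Djoković [6]. To control the denominators we interpolate at the integers prime to $p$, as in Bhargava's theory of generalized factorials [2].

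By Lemma 8(ii) we may assume $m=2g+1$. Fix a prime $p$. Let $k_1<\dots<k_m$ be the first $m$ positive integers prime to $p$, and let $b$ be their product. Put
$$
v=(b,\dots,b),\qquad w=(-b/k_1,\dots,-b/k_m),\qquad q(k)=(g-1)!\,\mu_{v+kw,*}\Gamma^m.
$$
The $i$th entry of $v+k_iw$ is zero. So Lemma 8(i) gives
$$
q(k_1)=\dots=q(k_m)=0,\qquad q(0)=(g-1)!\,b^{2g}\,\Gamma^m.
$$

Every polynomial $f\in\mathbb Q[t]$ of degree at most $2g$ satisfies Lagrange's identity
$$
f(0)=\sum_{i=1}^mc_i\,f(k_i),\qquad c_i=\prod_{j\neq i}\frac{k_j}{k_j-k_i}.
$$
Let $c$ be the least common denominator of the $c_i$. We apply the identity to the polynomials $\binom tj$ with $j\le 2g$. As $q$ has degree at most $2g$ by Lemma 10, we obtain $c\,q(0)=\sum_i(cc_i)\,q(k_i)=0$. Thus $(g-1)!\,b^{2g}c$ kills $\Gamma^m$.

For $r\ge0$ we have $k_j\equiv k_i\pmod{p^{r+1}}$ if and only if $j\equiv i\pmod{p^r(p-1)}$. For given $i$, at most $\lfloor2g/(p^r(p-1))\rfloor$ indices $j\neq i$ satisfy this. Summing over $r$, we find $\mathrm{ord}_p(c)\le\mathrm{ord}_p\,M(2g)$. Since $b$ is prime to $p$, the $p$-part of the order of $\Gamma^m$ divides $(g-1)!\,M(2g)$. This holds for every $p$, which proves the first assertion.

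For $g=1$, take instead $q(k)=\mu_{(1+k,\,1-k,\,2-k),*}\Gamma^3$. Then $q(-1)=q(1)=q(2)=0$, and $q(2)-3q(1)+3q(0)-q(-1)=0$. Hence $3\,\mu_{(1,1,2),*}\Gamma^3=0$. Applying $\mu_{(2,2,1),*}$ and Lemma 8(i) gives $12\,\Gamma^3=0$. ∎

**12.** In points 12–16, $X$ is an abelian variety over a field with a polarization $\lambda\colon X\to X^t$ of degree $d^2$, and all Chow groups have coefficients in $\Lambda=\mathbb Z[1/(d\cdot(g+1)!)]$. Note that $2$ is invertible in $\Lambda$. Put
$$
\ell=c_1\bigl((\mathrm{id}\times\lambda)^*\mathcal P\bigr)\in\mathrm{CH}^1(X^2)_\Lambda,\qquad\theta=\tfrac12\,\delta^*\ell\in\mathrm{CH}^1(X)_\Lambda.
$$
For homomorphisms $f,f'\colon X^n\to X$, the class $(f,f')^*\ell$ is symmetric and biadditive in $f$ and $f'$. By Riemann–Roch, $\deg\theta^g=d\cdot g!$. On a power of $X$ we write $\theta_i=\mathrm{pr}_i^*\theta$ and $\ell_{ij}=(\mathrm{pr}_i,\mathrm{pr}_j)^*\ell$, so that $\ell_{ii}=2\theta_i$.

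With rational coefficients the next two lemmas are well known; see for instance [1] and [11]. What matters here is that they hold over $\Lambda$.

**13.** *Lemma. — We have $\theta^g=d\cdot g!\cdot[e]$ in $\mathrm{CH}_0(X)_\Lambda$.*

*Proof.* Let $k_X$ denote multiplication by $k$ on $X$. Every zero-cycle $z$ satisfies
$$
\sum_{k=0}^{g+1}(-1)^k\binom{g+1}k\,k_{X,*}z=0.
$$
Indeed, for a closed point we apply Lemma 9 over its residue field and push forward to $X$.

Take $z=\theta^g$. Then $k_X^*z=k^{2g}z$, and $k_{X,*}k_X^*z=k^{2g}z$ for $k\neq0$. The integers $k=1,\dots,g+1$ are invertible in $\Lambda$, so for these we have $k_{X,*}z=z$. The displayed relation becomes $z=0_{X,*}z=\deg(z)\,[e]$. ∎

**14.** *Lemma. — For every $n\geq1$, the polynomial*
$$
Q=\Bigl(\sum_it_i^2\,\theta_i+\sum_{i<j}t_it_j\,\ell_{ij}\Bigr)^{g+1}\in\mathrm{CH}(X^n)_\Lambda[t_1,\dots,t_n]
$$
*is zero.*

*Proof.* For $u\in\mathbb Z^n$ put $s_u=\sum_iu_i\,\mathrm{pr}_i\colon X^n\to X$. Then $Q(u)=s_u^*(\theta^{g+1})=0$, since $\dim X=g$. Moreover,
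$$
\frac{\partial Q}{\partial t_i}(u)=(g+1)\cdot(s_u,\mathrm{pr}_i)^*\bigl(\theta_1^g\cdot\ell\bigr)=0,
$$
by Lemma 13 and because $\ell$ restricts to zero on $\{e\}\times X$.

Let $h(t)=t(t-1)\cdots(t-g-1)$. This is a monic polynomial of degree $g+2$, and the total degree of $Q$ is less than $2(g+2)$. Division by the $h(t_i)$ therefore gives
$$
Q=Q_0+\sum_{i=1}^nh(t_i)\,Q_i,
$$
where $Q_0,\dots,Q_n$ have degree at most $g+1$ in each variable. Since $(g+1)!$ is invertible, such a polynomial is zero as soon as it vanishes on the grid $\{0,\dots,g+1\}^n$.

Evaluating $Q$ on the grid gives $Q_0=0$. Evaluating $\partial Q/\partial t_i$ then gives $h'(u_i)\,Q_i(u)=0$ for all $u$ in the grid. As $h'(u_i)=\pm\,u_i!\,(g+1-u_i)!$ is invertible, $Q_i=0$. ∎

Consider a monomial in the classes $\theta_i$ and $\ell_{ij}$ ($i\neq j$) on $X^m$, and fix an index $\nu$. Suppose the monomial has $s$ factors $\theta_\nu$ and $r$ factors of the form $\ell_{\nu i}$. We call $2s+r$ its *$\nu$-weight* and $s+r$ its *$\nu$-length*.

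**15.** *Lemma. — A monomial of $\nu$-weight at least $2g$ is killed by $1-\varepsilon_{\nu,*}$.*

*Proof.* Let $s+r=g+1$, and number the factors of $X^{r+1}$ from $0$ to $r$. The coefficient of $t_0^{2s+r}t_1\cdots t_r$ in Lemma 14 gives a relation
$$
\frac{(g+1)!}{s!}\;\theta_0^s\,\ell_{01}\cdots\ell_{0r}+\bigl(\text{terms of $0$-weight $2s+r$ and $0$-length at most $g$}\bigr)=0.
$$
The first coefficient is a unit of $\Lambda$. We may pull this relation back along $(\mathrm{pr}_\nu,\mathrm{pr}_{i_1},\dots,\mathrm{pr}_{i_r})\colon X^m\to X^{r+1}$, for any indices $i_1,\dots,i_r$ different from $\nu$, repetitions allowed. It follows that a monomial of $\nu$-length greater than $g$ is a $\Lambda$-linear combination of monomials of the same $\nu$-weight and smaller $\nu$-length.

So we may assume that our monomial has $\nu$-length at most $g$. Its $\nu$-weight is at least $2g$, so it is divisible by $\theta_\nu^g$. By Lemma 13 it is then the push-forward of a class on the subvariety $\{x_\nu=0\}$, on which $\varepsilon_\nu$ is the identity. ∎

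**16.** *Proof of Theorem 3*(i). By Lemma 13,
$$
\delta_*[X]=\prod_{i=2}^m(\mathrm{pr}_i-\mathrm{pr}_1)^*[e]=(d\cdot g!)^{1-m}\prod_{i=2}^m(\theta_1+\theta_i-\ell_{1i})^g.
$$
We conclude with the same count as in [16]. The $m$ weights of any monomial in this product add up to $2g(m-1)$. For $m\ge2g+1$ this exceeds $(2g-1)m$, so one of the weights is at least $2g$. By (7.1) and Lemma 15, $\Gamma^m$ is zero in $\mathrm{CH}(X^m)_\Lambda$. ∎

**17.** *Lemma. — Let $\Lambda=\mathbb Z[1/(g+1)!]$. If $X$ is any abelian variety of dimension $g$ over a field $K$ and $x\in X(K)$, then $\gamma^{g+1}(x)=0$ in $\mathrm{CH}_0(X^{g+1})_\Lambda$.*

*Proof.* Put $n=g+1$. The map $k\mapsto\mu_{(1-k,\dots,n-k),*}\gamma^n(x)$ has degree at most $g$ by Lemma 10(ii), and it vanishes at $k=1,\dots,n$ by Lemma 8(i). So it vanishes at $k=0$. In other words, $\mu_{u,*}\gamma^n(x)=0$ for $u=(1,2,\dots,n)$.

Let $W$ be the $\Lambda$-module spanned by the classes $[\delta_v(x)]$ with $v\in\mathbb Z^n$. It contains $\gamma^n(x)$. By Lemma 10(ii), the map $v\mapsto[\delta_v(x)]$ has degree at most $g$ in each variable. As $g!$ is invertible, there are unique elements $z_\beta\in W$, indexed by $\beta\in\{0,\dots,g\}^n$, such that $[\delta_v(x)]=\sum_\beta v^\beta z_\beta$ for all $v$. These elements span $W$, and comparing coefficients gives $\mu_{u,*}z_\beta=u^\beta z_\beta$. Each $u^\beta$ is a unit. Hence $\mu_{u,*}$ is a surjective endomorphism of the finitely generated module $W$, and so it is injective. ∎

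**18.** *Proof of Theorem 3*(ii). Let $n=g+1$ and take coefficients in $\Lambda=\mathbb Z[1/n!]$. Let $\mathrm{pr}_0\colon X\times_SX^{jn}\to X$ be the first projection. We claim that $D^{jn}$ is represented by a cycle whose support is mapped by $\mathrm{pr}_0$ to a subset of codimension at least $j$.

For $j=0$ there is nothing to prove. For the induction step we use that
$$
D^{(j+1)n}=\Phi(D^{jn}),\qquad\text{where}\quad\Phi=\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\,(\mathrm{id},\delta_I\circ\mathrm{pr}_0)_*.
$$
Let $V\subset X\times_SX^{jn}$ be an integral closed subscheme. Let $\eta$ be the generic point of $Z=\mathrm{pr}_0(V)$, and let $K$ be its residue field. We may view $\eta$ as a $K$-point of the abelian variety $X\times_S\operatorname{Spec}K$. The cycle $\Phi[V]$ lies on $V\times_SX^n$. Its restriction to the fibre over $\eta$ is the exterior product $[V_\eta]\times\gamma^n(\eta)$, which is zero by Lemma 17. So $\Phi[V]$ is rationally equivalent to a cycle lying over a proper closed subset of $Z$. This proves the claim.

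For $j=\dim X+1$ we get $D^{jn}=0$, and hence $\Gamma^{jn}=0$, with coefficients in $\Lambda$. Lemma 8(ii) gives the result for all $m\ge jn$. ∎

**19.** *Proof of Theorem 4*(i). We twist by a cyclic group of automorphisms, a device familiar from the study of Chern classes on moduli spaces of abelian varieties; compare [7].

Replacing $N=2$ by $N=4$, we may assume $\varphi(N)=2h$ with $1\le h\le g$. Let $\zeta$ be a primitive $N$th root of unity and let $G=\langle\zeta\rangle$. The inverse different of $\mathbb Q(\zeta)$ has a purely imaginary generator $\xi$. For a suitable CM type, $\mathrm{Tr}(\xi y\bar z)$ is then a $G$-invariant unimodular Riemann form on $A=\mathbb C^h/\mathbb Z[\zeta]$. The group $G$ acts on $\mathrm{Lie}(A)$ through $h$ faithful characters. Since $N$ is a prime power, $1-\zeta$ is not a unit, so $A$ has a $G$-fixed point $x\neq0$.

Choose $n>hm$, let $G$ act on $U=\mathbb A^n_{\mathbb C}\setminus\{0\}$ by scalars, and put $S=U/G$. This is the complement of the zero section in $\mathcal O_{\mathbb P^{n-1}}(-N)$. Hence $\mathrm{CH}(S)=\mathbb Z[t]/(Nt,t^n)$, where $t$ is the first Chern class of the line bundle attached to the standard character of $G$.

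The quotient $Y=(A\times U)/G$ is a principally polarized abelian scheme over $S$, and $x$ gives a section of $Y$ that is disjoint from the zero section. When we pull back $\gamma^m(x)$ along the zero section of $Y^m$, only the term $I=\emptyset$ contributes. By the self-intersection formula the result is
$$
(-1)^m\,c_h\bigl(\mathrm{Lie}(Y/S)\bigr)^m=u\,t^{hm},\qquad u\in(\mathbb Z/N)^\times,
$$
which has order $N$.

Let $X$ be the product of $Y$ and $g-h$ constant elliptic curves. The class $\gamma^m((x,0))$ on $X^m$ pushes forward to $\gamma^m(x)$ on $Y^m$. By Lemma 8(iii), $N$ divides the order of $\Gamma^m(X,e)$. ∎

**20.** *Lemma. — Let $T$ be a torus over a finite field $\kappa$. Suppose that all eigenvalues of Frobenius on the cocharacter lattice of $T$ are primitive $N$th roots of unity. Then the degree of zero-cycles induces a homomorphism $\mathrm{CH}_0(T)\to\mathbb Z/N$.*

*Proof.* Let $B$ be the normalization of an integral closed curve in $T$, and let $\bar B$ be its smooth completion. Principal divisors on $\bar B$ have degree zero. So it suffices to show that every point $b\in\bar B\setminus B$ has degree $r$ divisible by $N$.

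Choose a geometric point over $b$. Taking the order at this point of the characters of $T_{\bar\kappa}$ defines a cocharacter, which is fixed by the $r$th power of Frobenius. If this cocharacter were zero, the map $B\to T$ would extend over $b$, which is impossible because it is finite. So $1$ is an eigenvalue of the $r$th power of Frobenius, and $N$ divides $r$. ∎

**21.** *Proof of Theorem 4*(ii). Let $p$ be the prime dividing $N$. Choose a number field $F$ of degree $N/p$ in which $3$ is inert. Let $\mathcal O\subset F$ be the local ring at $3$, with residue field $\kappa$. Choose a monic polynomial $f\in\mathcal O[t]$ of degree $p$ that is irreducible over $\kappa$. Let $\mathcal C$ be the double cover of $\mathbb P^1_{\mathcal O}$ given by
$$
y^2=f(t)^2+3.
$$
The scheme $\mathcal C$ is regular, and its generic fibre $C$ is a smooth curve of genus $p-1$. The special fibre consists of the two rational curves $y=\pm f(t)$. They meet transversally in $p$ geometric points, which Frobenius permutes cyclically. The two points $\infty_\pm\in C(F)$ over $t=\infty$ specialize to different components.

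Let $J$ be the Jacobian of $C$. By [4], Theorem 9.5/4 and Example 9.2/8, $\mathcal J=\mathrm{Pic}^0_{\mathcal C/\mathcal O}$ is the identity component of the Néron model of $J$, and its special fibre is the torus whose character group is the first homology group of the dual graph. The Frobenius of $\kappa$ acts on this group with characteristic polynomial $\Phi_p$, the $p$th cyclotomic polynomial.

Let $x\in J(F)$ be the class of $\infty_+-\infty_-$. Every extension of the corresponding line bundle to $\mathcal C$ has bidegree in $(1,-1)+\mathbb Z\cdot(p,-p)$ on the special fibre. This bidegree is never zero, so $x\notin\mathcal J(\mathcal O)$.

Now take Weil restrictions. The variety $Y=\mathrm{Res}_{F/\mathbb Q}J$ is principally polarized of dimension $\varphi(N)$, and $\mathcal Y=\mathrm{Res}_{\mathcal O/\mathbb Z_{(3)}}\mathcal J$ is a smooth model of it. The special fibre $T$ of $\mathcal Y$ is a torus over $\mathbb F_3$, on whose cocharacter lattice Frobenius has characteristic polynomial $\Phi_p(t^{N/p})=\Phi_N(t)$. The point $x\in Y(\mathbb Q)$ does not extend to a section of $\mathcal Y$.

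The specialization map of [8], Section 20.3, does not require the model to be proper. Together with Lemma 20, it gives a homomorphism
$$
\mathrm{CH}_0(Y^m)\longrightarrow\mathrm{CH}_0(T^m)\longrightarrow\mathbb Z/N.
$$
The origin is sent to $1$. For $I\neq\emptyset$ the rational point $\delta_I(x)$ does not extend to a section of $\mathcal Y^m$, so its closure misses the special fibre and it is sent to $0$. Hence $\gamma^m(x)$ is sent to $(-1)^m$, for every $m$. As in point 19, we let $X$ be the product of $Y$ and $g-\varphi(N)$ elliptic curves, and we apply Lemma 8(iii). ∎

**22.** *Proof of Theorem 4*(iii). Let $m=2g+1$, and suppose that an odd integer kills $\Gamma^m$. The generic fibre of $X$ and this relation are defined over a finitely generated field of characteristic different from $2$. Spreading out and restricting to a closed point, we may assume that $X$ is an abelian variety over a finite field $\kappa$ of odd characteristic. After extending $\kappa$, we may also assume that all $2$-torsion points of $X$ are rational.

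Let $L$ be the $2$-adic Tate module of $X$. Frobenius acts non-trivially on $L$, because $X(\kappa)$ is finite. So it acts as $1+2^rA$, with $r\ge1$ and $A\not\equiv0\pmod2$. Choose $\alpha_1\in L^\vee$ with $\alpha_1A\not\equiv0\pmod2$. Any two lines in $L^\vee/2L^\vee$ have a common complement. Hence there are $\alpha_2,\dots,\alpha_{2g}$ such that both $(\alpha_1,\alpha_2,\dots,\alpha_{2g})$ and $(\alpha_1A,\alpha_2,\dots,\alpha_{2g})$ are bases of $L^\vee$.

The zero section exhibits $G=L\rtimes\widehat{\mathbb Z}$ as a quotient of $\pi_1(X,e)$, where $1\in\widehat{\mathbb Z}$ is Frobenius. Each $\alpha\in L^\vee$ gives a homomorphism $G\to\mathbb Z/2^r$ by $(t,j)\mapsto\alpha(t)$. We thus get a class $\alpha\in H^1_{\text{ét}}(X,\mathbb Z/2^r)$ with $e^*\alpha=0$. Let $\chi$ be the class of $(t,j)\mapsto j$; it comes from a generator of $H^1(\kappa,\mathbb Z/2^r)$.

Consider the continuous cochain $c(t,j)=\binom{\alpha_1(t)}2\bmod2^r$ on $G$. We have
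$$
(1+2^rA)^j\equiv1+2^rjA\pmod{2^{r+1}},\qquad\binom{z+2^rb}2\equiv\binom z2+2^{r-1}b\pmod{2^r}.
$$
So for $\sigma=(t,j)$ and $\sigma'=(t',j')$ we find
$$
c(\sigma\sigma')-c(\sigma)-c(\sigma')=\alpha_1(t)\,\alpha_1(t')+2^{r-1}j\,\alpha_1(At').
$$
This shows that $\alpha_1\cup\alpha_1=2^{r-1}\chi\cup(\alpha_1A)$. Therefore
$$
\alpha_1\cup\alpha_1\cup\alpha_2\cup\dots\cup\alpha_{2g}=2^{r-1}\chi\cup\beta,\qquad\beta=(\alpha_1A)\cup\alpha_2\cup\dots\cup\alpha_{2g}.
$$
The class $\beta$ restricts to a generator of $H^{2g}_{\text{ét}}(X_{\bar\kappa},\mathbb Z/2^r)$. So $\pi_*\beta$ is a Galois-invariant generator of $\mathbb Z/2^r(-g)$, and $2^{r-1}\chi\cup\pi_*\beta$ has order $2$ in $H^1(\kappa,\mathbb Z/2^r(-g))$.

Finally, consider the homomorphism $\mathrm{CH}_g(X^m)\to H^1(\kappa,\mathbb Z/2^r(-g))$ that sends $z$ to the push-forward of
$$
\mathrm{cl}(z)\cup\mathrm{pr}_1^*\alpha_1\cup\mathrm{pr}_2^*\alpha_1\cup\mathrm{pr}_3^*\alpha_2\cup\dots\cup\mathrm{pr}_m^*\alpha_{2g}.
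$$
It kills $\delta_{I,*}[X]$ for every proper subset $I$, because $e^*\alpha_i=0$. It sends $\delta_*[X]$ to $2^{r-1}\chi\cup\pi_*\beta$. So the image of $\Gamma^m$ has order $2$, which contradicts our assumption. ∎

## References

[1] A. Beauville, *Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une variété abélienne.* In: Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 238–260.

[2] M. Bhargava, *The factorial function and generalizations.* Amer. Math. Monthly 107 (2000), 783–799.

[3] S. Bloch, *Some elementary theorems about algebraic cycles on Abelian varieties.* Invent. Math. 37 (1976), 215–228.

[4] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron models.* Springer, 1990.

[5] J. Buhler, C. Schoen, J. Top, *Cycles, L-functions and triple products of elliptic curves.* J. reine angew. Math. 492 (1997), 93–133.

[6] D. Ž. Djoković, *A representation theorem for $(X_1-1)(X_2-1)\cdots(X_n-1)$ and its applications.* Ann. Polon. Math. 22 (1969), 189–198.

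[7] T. Ekedahl, G. van der Geer, *The order of the top Chern class of the Hodge bundle on the moduli space of abelian varieties.* Acta Math. 192 (2004), 95–109.

[8] W. Fulton, *Intersection theory.* Second edition, Springer, 1998.

[9] U. Görtz, T. Wedhorn, *Algebraic Geometry II: Cohomology of schemes.* Springer, 2023.

[10] B. Gross, C. Schoen, *The modified diagonal cycle on the triple product of a pointed curve.* Ann. Inst. Fourier 45 (1995), 649–679.

[11] S. Grushevsky, D. Zakharov, *The zero section of the universal semiabelian variety and the double ramification cycle.* Duke Math. J. 163 (2014), 953–982.

[12] J. Hasan, H. Hassan, M. Lin, M. Manivel, L. McBeath, B. Moonen, *Integral aspects of Fourier duality for abelian varieties.* arXiv:2407.06184.

[13] B. Kahn, *Divided powers on abelian varieties.* arXiv:2602.11135.

[14] K. Künnemann, *On the Chow motive of an abelian scheme.* In: Motives, Proc. Sympos. Pure Math. 55, Part 1, AMS, 1994, 189–205.

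[15] B. Moonen, A. Polishchuk, *Divided powers in Chow rings and integral Fourier transforms.* Adv. Math. 224 (2010), 2216–2236.

[16] B. Moonen, Q. Yin, *On a question of O'Grady about modified diagonals.* arXiv:1311.1185.

[17] B. Moonen, Q. Yin, *Some remarks on modified diagonals.* arXiv:1405.1646.

[18] K. G. O'Grady, *Computations with modified diagonals.* arXiv:1311.0757.
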